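\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\BMO}{\mathrm{BMO}}
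\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cspan}{\overline{span}}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{ex}{Example}

\title{The full Toeplitz algebra has nuclear dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\textup{C}^*$-algebra generated by all Toeplitz operators with bounded measurable symbols has nuclear dimension one. This is the largest case of a dimension formula which covers every algebra of symbols between $C(S^1)$ and $L^\infty(S^1)$; the smallest case is a theorem of Brake and Winter. The proof uses sparse operators, the paving theorem, and Lin's theorem on almost normal matrices.
\end{abstract}

\maketitle

Nuclear dimension, due to Winter and Zacharias \cite{WZ}, counts the colours needed to approximate a C$^*$-algebra by finite-dimensional ones. We compute it for algebras of Toeplitz operators with arbitrary bounded symbols. Let $P$ be the projection of $L^2(S^1)$ onto the Hardy space $H^2$, and let $T_f=Pf|_{H^2}$ for $f\in L^\infty=L^\infty(S^1)$. Given a C$^*$-algebra $B$ with $C(S^1)\subset B\subset L^\infty$, write $\T(B)$ for the C$^*$-algebra generated by the $T_f$ with $f\in B$. Brake and Winter \cite{BW} proved that the smallest of these algebras, $\T(C(S^1))$, has nuclear dimension one. We prove the same for the largest, the \emph{full Toeplitz algebra} $\T(L^\infty)$. It is an extension
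\[
0\longrightarrow \cC\longrightarrow \T(L^\infty)\longrightarrow L^\infty\longrightarrow 0,
\]
where the commutator ideal $\cC$ is nonseparable and much larger than the compact operators $\cK$; see \cite[Chapter~7]{Dou}.

The theorem of \cite{BW} has so far been developed as a statement about extensions. Gardner and Tikuisis \cite{GT} replaced the circle by any compact metric space, which takes care of symbols whose Toeplitz operators multiply correctly modulo $\cK$. Purely infinite quotients and ideals were treated in \cite{Eas,Evi,ENSW}, and Evington, Faurot and Schafhauser \cite{EFS} recently gave a common framework for full extensions by stable ideals. All of these results start from a bound on the dimension of the ideal, and we know of no earlier bound for $\cC$. Dimension at most one has also been obtained for separable nuclear $\mathcal Z$-stable algebras \cite{OAI} and for nuclear uniform Roe algebras \cite{GLZZ}. These theorems do not apply either: $\T(L^\infty)$ contains $\cK$, and multiplication by a rough function is far from having finite propagation in the Haar basis.

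Our result covers all symbol algebras at once. Let $\cJ_B$ be the closed ideal of $\T(L^\infty)$ generated by the semicommutators $T_{fg}-T_fT_g$ with $f,g\in B$, and put
\[
\T_B:=\T(B)+\cJ_B ,
\]
an extension of $B$ by $\cJ_B$. We will show that
\[
\dn\T_B=\max\{1,\dim\widehat B\},
\]
where $\dim \widehat B$ is the covering dimension of the spectrum. For $B=C(S^1)$ we have $\cJ_B=\cK$ and recover \cite{BW}; for $B=L^\infty$ we obtain the title. In between, for every closed set $E\subset S^1$, the Toeplitz operators whose symbols are continuous at the points of $E$ generate an algebra of nuclear dimension one. One might hope for the same formula with $\T(B)$ in place of $\T_B$, but this is false: we give an example with $\dim\widehat B\le3$ and $\dn\T(B)=\infty$.

Let us describe where the two colours come from. The algebra $\cA:=\textup{C}^*(L^\infty,P)$, of which $\T(L^\infty)$ is a corner, turns out to contain the sparse averaging operators of harmonic analysis. These can be cut into two finite-dimensional pieces by a function of small mean oscillation. What is left is the action of $P$ at those places and scales where none of the given symbols oscillates. Such places are described by a closed abelian projection $p$ in the bidual. If $p$ were central, we would have an extension with commutative quotient, as in \cite{BW}. It is not central, so we thicken it to an approximately central element, and surround this by a shell of the opposite colour. The core and the shell are then merged with the two finite-dimensional pieces. For the merging we borrow the key idea of \cite{BW}: lift a normal element by Lin's theorem, and apply Borel functional calculus to the lift.\\

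We begin with the definition of nuclear dimension and with sparse operators, which serve to fix notation. Three lemmas then supply the harmonic analysis, and two more, which hold for abstract C$^*$-algebras, supply the dimension reduction. After that we prove the theorem, and we close with the corollary and the counterexample just announced.\\

\begin{dfn}
A C$^*$-algebra $A$ satisfies $\dn A\le d$ if for every finite set $\cF\subset A$ and $\epsilon>0$ there are finite-dimensional C$^*$-algebras $G^{(0)},\dots,G^{(d)}$ and completely positive contractive (c.p.c.) maps $\psi^{(l)}\colon A\to G^{(l)}$ and $\phi^{(l)}\colon G^{(l)}\to A$ such that each $\phi^{(l)}$ has order zero, i.e.\ preserves orthogonality, and
\[
\textstyle\big\|x-\sum_{l=0}^d\phi^{(l)}\psi^{(l)}(x)\big\|<\epsilon\quad\text{for }x\in\cF .
\]
\end{dfn}

By \cite[Section~2]{WZ}, nuclear dimension does not increase on passing to quotients or hereditary subalgebras, and $\dn C(X)=\dim X$. It is zero precisely for the \emph{locally finite-dimensional} algebras, in which every finite set is approximately contained in a finite-dimensional subalgebra. This class is closed under extensions \cite[Theorem~III.6.3]{Dav}. (As usual, the nonseparable cases of these facts follow by passing to separable subalgebras.) We also use, without comment, that by Arveson's extension theorem there is a c.p.c.\ projection onto any finite-dimensional subalgebra.

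\begin{ex}
Using the Cayley transform, we work from now on in $L^2=L^2(\R)$, with $P$ the projection onto the Hardy space of the upper half-plane. Write $u\otimes v$ for the operator $g\mapsto\av{g,v}u$. For a bounded interval $I$ with left endpoint $x_I$, let $\av g_I$ be the mean of $g$ over $I$, let $CI$ be the concentric $C$-fold dilate, and set
\[
\xi_I(x):=|I|^{-1/2}\,\xi\big((x-x_I)/|I|\big)\quad\text{for }\xi\in L^2 .
\]
Taking $\chi=1_{[0,1)}$ and $h=1_{[0,1/2)}-1_{[1/2,1)}$ gives the normalised indicators $\chi_I$ and the Haar functions $h_I$.

A countable family of intervals $(I_i)$ with weights $w_i\ge0$ is \emph{$\Lambda$-Carleson} if $\sum_{I_i\subset Q}w_i|I_i|\le\Lambda|Q|$ for all intervals $Q$. Weights are $1$ unless specified. For dyadic $I_i$ it suffices, up to a constant, to test dyadic $Q$. Call two intervals \emph{$C$-near} if each lies in the $C$-fold dilate of the other. A family stays Carleson if each member is replaced by a bounded number of $C$-near intervals.

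Decomposing level sets into components gives the embedding inequality
\begin{equation}\label{embed}
\textstyle\sum_iw_i|I_i|\inf_{I_i}G\le\Lambda\int G
\end{equation}
for lower semicontinuous $G\ge0$. For a family $u=(u_i)$ in $L^2$, let $R_u\colon\ell^2\to L^2$ send the $i$th basis vector to $u_i$; call $u$ a \emph{Bessel family} if $R_u$ is bounded. Let $M$ be the Hardy--Littlewood maximal operator. By H\"older's inequality and \eqref{embed} with $G=(M|g|^{3/2})^{4/3}$, a $\Lambda$-Carleson family $(I_i)$ satisfies
\begin{equation}\label{bessel}
\textstyle\|R_u\|\le C\Lambda^{1/2}\sup_i\av{|f_i|^3}_{I_i}^{1/3}\quad\text{whenever }u_i=f_i\chi_{I_i}.
\end{equation}
In particular the \emph{sparse operators} $\sum_ia_i\,\chi_{I_i}\otimes\chi_{I_i}$, with $(I_i)$ Carleson and $a\in\ell^\infty$, are bounded. (Such sums converge strongly.) We let $\cS$ be the C$^*$-algebra generated by $L^\infty$ and all sparse operators.
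\end{ex}

Our first lemma places $\cS$ inside $\cA$. Besides Carleson's embedding theorem for $H^2$ it needs two results. Nehari's theorem \cite[Chapter~1]{Pel} says that a bounded operator $\Gamma\colon H^2\to(H^2)^\perp$ with $\Gamma(fg)=(1-P)f\,\Gamma g$ for all $f\in H^\infty$, $g\in H^2$ has the form $(1-P)b|_{H^2}$ with $b\in L^\infty$. The paving theorem of Marcus, Spielman and Srivastava \cite{MSS} says that the diagonal of any $x\in B(\ell^2)$ is a norm limit of finite sums $\sum_jp_jxp_j$, where the $p_j$ are diagonal projections with sum $1$.

\begin{lem}\label{sparse}
\textup{(i)} Let $(I_i)$ be Carleson, and let $u_i=f_i\chi_{I_i}$ and $v_i=g_i\chi_{I_i}$ with $\sup_i\av{|f_i|^4+|g_i|^4}_{I_i}<\infty$. Then $\sum_iu_i\otimes v_i\in\cS$.

\textup{(ii)} $\cS\subset\cA$.
\end{lem}

\begin{proof}
Fix a C$^*$-algebra $A\subset B(L^2)$. For Bessel families with a common index set, write $u\sim v$ if $R_uaR_v^*\in A$ for all $a\in\ell^\infty$. This relation is symmetric, linear in $u$, and closed under norm convergence of $R_u$. It may be tested on the pieces of a finite partition of the index set. Moreover,
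\begin{equation}\label{link}
\textstyle u\sim v,\quad v'\sim w,\quad\inf_i|\av{v_i',v_i}|>0\quad\Longrightarrow\quad u\sim w .
\end{equation}
Indeed, $A$ contains the sums $\sum_j(R_uap_jR_v^*)(R_{v'}p_jR_w^*)$. By paving, these approximate $R_ua\delta R_w^*$, where $\delta$ is the diagonal of $R_v^*R_{v'}$, and $\delta$ is invertible.

(i) Take $A=\cS$. By \eqref{link} it suffices to show $u\sim(\chi_{I_i})$. By \eqref{bessel}, truncating the $f_i$ at height $t$ changes $R_u$ by $O(t^{-1/3})$, so we may assume $|f_i|\le1$.

Suppose first that the $I_i$ are distinct and dyadic. They form a forest under inclusion; number its generations by integers. Given $m\in\N$, let $E_i$ be $I_i$ minus the union of its descendants $m$ generations down. The Carleson condition gives $|I_i\setminus E_i|\le\Lambda|I_i|/m$. The sets $E_i$ whose generation is $j$ modulo $m$ are disjoint, so there is a contraction $f^{(j)}\in L^\infty$ which equals $f_i$ on each of them. Put $u'_i=f^{(j)}\chi_{I_i}$ for these $i$. Then $u'\sim(\chi_{I_i})$, and $\|R_u-R_{u'}\|=O(m^{-1/3})$ by \eqref{bessel}.

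In general, $I_i$ is covered by two dyadic intervals inside $5I_i$ of length at least $|I_i|$. By linearity we may assume that $u_i$ is supported in one of them, $J_i$. After partitioning the index set into finitely many pieces, the $J_i$ are distinct, so $u\sim(\chi_{J_i})$. Two applications of \eqref{link} give $u\sim(\chi_{5I_i})$ and then $u\sim(\chi_{I_i})$.

(ii) Take $A=\cA$, fix a $\Lambda$-Carleson family $(I_i)$, and identify $\xi\in L^2$ with the family $(\xi_{I_i})$. Let $k_a(x)=(x-a)^{-1}$ for $a\notin\R$. Suppose $\operatorname{Im}a>0$ and put $z_i=x_{I_i}+a|I_i|$. Then $\sum_i|I_i|\delta_{z_i}$ is a Carleson measure, so $k_{\bar a}$ and its complex conjugate $k_a$ are Bessel families. For $c\in\ell^\infty$ we have
\[
\textstyle R_{k_a}cR_{k_{\bar a}}^*\,g=2\pi\mathrm i\sum_ic_i|I_i|\,(Pg)(z_i)\,k_{z_i}.
\]
Since $(1-P)(fk_z)=f(z)k_z$ for $f\in H^\infty$ and $\operatorname{Im}z>0$, Nehari's theorem puts this operator in $(1-P)L^\infty P$. Thus $k_a\sim k_{\bar a}$. Now $\av{k_a,k_b}\ne0$ when $a$ and $b$ lie in the same half-plane, so \eqref{link} gives $k_a\sim k_b$ for all $a,b\notin\R$.

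The functions $k_a$ with $a\neq\pm\mathrm i$ span a dense subspace of $C_0(\R)$. By partial fractions, every $\xi\in C_c(\R)$ is therefore a limit of linear combinations of the $k_a$ in the norm $\|(1+x^2)\xi\|_\infty$. By \eqref{embed} with $G=(Mg)^2$, this norm dominates $\|R_\xi\|$ up to a constant. Hence $\xi\sim\xi$. Finally, approximate $\chi$ in $L^3$ by continuous functions supported in $[0,1]$ and use \eqref{bessel} to get $\chi\sim\chi$.
\end{proof}

Next we compare $P$ with $\cS$ in the Haar basis $(h_I)_{I\in\cD}$, where $\cD$ is the set of dyadic intervals. We need four spaces of operators.

A \emph{shift} is an operator $h_I\mapsto a_Ih_{tI}$ with $a\in\ell^\infty(\cD)$ and $tI=x_I+|I|K$ for a fixed interval $K$, where $a_I=0$ unless $tI\in\cD$. The shifts span a dense subspace of a C$^*$-algebra $\cR$. Those for which $\{I: a_I\ne0\}$ is Carleson span a dense subspace of an ideal $\cR_0\lhd\cR$. We write $D_a$ for the Haar multiplier $h_I\mapsto a_Ih_I$.

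Let $\cP$ be the space of \emph{paraproducts} $\pi_c=\sum_{I\in\cD}c_I\,h_I\otimes\chi_I$, where $\cD$ with the weights $|c_I|^2$ is Carleson. They are bounded by \eqref{embed}. For such $c$ the sets $\{I:|c_I|>\epsilon\}$ are Carleson, so $D_c\in\cR_0$.

The \emph{spine} consists of the dyadic intervals with $0$ as an endpoint, and the maximal dyadic intervals outside the spine are called \emph{roots}. A \emph{stopping family} is a Carleson set $S\subset\cD$ containing the spine. The spine together with uniformly Carleson sets inside the roots is an example. For $J\in S$, let $\cD_J$ be the set of $I\in\cD$ for which $J$ is the smallest member of $S$ containing $I$, and let $\Pi_J$ be the projection onto $\cspan\{h_I:I\in\cD_J\}$. Let $\cH$ be the closure of the set of operators $\sum_{J\in S}d_J\Pi_J$, with $S$ any stopping family and $d$ of finite range. This is a unital commutative C$^*$-algebra generated by projections.

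The expansion of $P$ into shifts below follows Figiel \cite{Fig}. The splitting in (ii) into two paraproducts and a Haar multiplier is also well known; see \cite{PV,FH}. We have to keep track of the algebras in which the terms lie.

\begin{lem}\label{haar}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P\in\cR$, $\ \cR\cP\subset\overline{\cP+\cR_0}$, and $[\cR,\cH]\subset\cR_0$.
\item $L^\infty$ and $\cP^*\cP$ are contained in $\cP+\cH+\cP^*$.
\item $\cR_0$, $\cH$ and $\cP$ are contained in $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\xi\in L^1$ satisfy $|\hat\xi(\omega)|\le C\min\{|\omega|,|\omega|^{-1}\}$. We claim that $U_\xi\colon h_I\mapsto\xi_I$ belongs to $\cR$. Let $\Delta_k$ be the projection onto $\cspan\{h_I:|I|=2^{-k}\}$. For $s=\pm\frac14$ the function $\sum_{m\in\Z}|\omega+2\pi m|^{2s}|\hat\xi(\omega+2\pi m)|^2$ is bounded. So $U_\xi\Delta_k$ has norm $O(2^{ks})$ as a map from $L^2$ to the homogeneous Sobolev space of order $s$. The same holds for $\Delta_k=U_h\Delta_k$, and duality gives $\|\Delta_jU_\xi\Delta_k\|=O(2^{-|j-k|/4})$. Thus $U_\xi$ is the norm convergent sum over $n\in\Z$ of the operators $\sum_k\Delta_{k+n}U_\xi\Delta_k$. The $n$th of these is a sum of shifts of norm at most $|\av{\xi,h_K}|$, where $K$ runs over the intervals of length $2^{-n}$ with left endpoint in $\min\{1,2^{-n}\}\Z$. These norms are summable since $\xi\in L^1$, and the claim follows.

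The function $Ph$ is square integrable and $O(x^{-2})$ at infinity, so $P=U_{Ph}\in\cR$. Next let $x$ be a shift, with $a$, $t$, $K$ as above, and take $\xi=\chi-|K|^{-1}1_K$. Then $\chi_I=\xi_I+|K|^{-1/2}\chi_{tI}$, so $x\pi_c$ is the sum of $xD_cU_\xi^*\in\cR_0$ and a paraproduct.

For the last assertion let $S$ be a stopping family, and let $d\in\ell^\infty(\cD)$ be constant on each $\cD_J$. We show that $\{I: a_I\neq 0,\ d_I\ne d_{tI}\}$ is Carleson, so that $[x,D_d]\in\cR_0$. Let $S'$ consist of the dyadic intervals which lie in some $J\in S$ and share an endpoint with it. This set is Carleson: inside $Q\in\cD$, each $J\subset Q$ contributes total length at most $4|J|$, and all $J\supsetneq Q$ together contribute at most $4|Q|$. If $d$ takes different values on $I$ and its parent, then $I\in S'$. If it takes different values on two adjacent intervals of equal length, then one of them is in $S'$. Indeed, either both are in the spine, or $d$ changes along one of the two chains leading to their smallest common ancestor. As $I$ and $tI$ are joined by boundedly many steps of these two kinds, every $I$ in our set is uniformly near a member of $S'$.

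(ii) By linearity it suffices to treat $x=f+\sum_{I\in\cD}w_I\,\chi_I\otimes\chi_I$, with $0\le f\in L^\infty$ and Carleson weights $w_I\ge0$. The function $xh_I$ is supported in $I$. Hence $b_I:=\av{x1_Q,h_I}$ does not depend on the dyadic interval $Q\supset I$, and $\sum_{I\subset Q}|b_I|^2\le\|x\|^2|Q|$. Also $\av{xh_J,h_I}$ equals $\av{h_J}_Ib_I$ if $I\subsetneq J$, and vanishes if $I\cap J=\emptyset$. Therefore $x=\pi_c+D_d+\pi_c^*$, where
\[
\textstyle c_I=|I|^{-1/2}b_I,\qquad d_I=\av{xh_I,h_I}=\av f_I+|I|^{-1}\sum_{J\subsetneq I}w_J|J| .
\]
Note that $d$ is a dyadic supermartingale with values in $[0,\|x\|]$. Given $\epsilon>0$, form $S$ from the spine and the roots by adding recursively, below each selected $J$ outside the spine, the maximal $I\subset J$ with $|d_I-d_J|>2\epsilon$. At each such step $d$ crosses one of finitely many intervals $[j\epsilon,(j+1)\epsilon]$. By Doob's upcrossing inequality, the mean number of crossings below any dyadic interval is uniformly bounded. So $S$ is a stopping family. As $|d_I-d_J|\le 2\epsilon$ for $I\in\cD_J$, we conclude that $D_d\in\cH$.

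(iii) For a shift in $\cR_0$, apply Lemma~\ref{sparse}(i) to the convex hulls of $I\cup tI$. For $\cH$, let $J'$ run over the maximal members of $S$ strictly inside $J\in S$, and set $E_J=J\setminus\bigcup J'$. Then
\[
\textstyle\Pi_J=1_{E_J}-\chi_J\otimes\chi_J+\sum_{J'}\chi_{J'}\otimes\chi_{J'} .
\]
The $E_J$ are disjoint, so $\sum_Jd_J\Pi_J$ is a bounded function plus a sparse operator.

Now let $\pi_c\in\cP$ and $\epsilon>0$. For $I$ outside the spine let $s_I$ be the sum of $|c_J|^2$ over the dyadic $J\supset I$ outside the spine. Let $S$ consist of the spine, the roots, and all $I$ for which $\lfloor s_I/\epsilon\rfloor$ is larger than it is for the parent of $I$. If $Q$ lies in a root, then at most $2+\epsilon^{-1}\sum_{x\in I\subset Q}|c_I|^2$ members of $S$ inside $Q$ contain a given point $x$. So $S$ is a stopping family. By construction $\sum_{I\in\cD_J\setminus\{J\}}|c_I|^21_I\le\epsilon$ for $J\in S$. Put
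\[
\textstyle f_J=\sum_{I\in\cD_J}c_I|I|^{1/2}h_I,\qquad y=\sum_{J\in S}(f_J\chi_J)\otimes\chi_J .
\]
The $f_J$ have uniformly bounded square functions, so $\sup_J\av{|f_J|^4}_J<\infty$ by Paley's inequality, and $y\in\cS$ by Lemma~\ref{sparse}(i). For $I\in\cD_J$ and $g\in L^2$ we have $\av g_I-\av g_J=\av{\Pi_Jg}_I$. Doob's maximal inequality now gives
\[
\|(\pi_c-y)g\|^2=\sum_{J\in S}\ \sum_{I\in\cD_J\setminus\{J\}}|c_I|^2|I|\,|\av{\Pi_Jg}_I|^2\le4\epsilon\sum_{J\in S}\|\Pi_Jg\|^2=4\epsilon\|g\|^2. \qedhere
\]
\end{proof}

The third lemma contains the geometry. A Carleson family can be long in two ways: it can have long nested chains, and long horizontal chains of overlapping intervals. We cut both kinds by the level sets of one function $\theta$ of small mean oscillation, obtained by the familiar device of sweeping a Carleson measure to the boundary. We will use the John--Nirenberg inequality and the estimate $\|[P,f]\|\le C\|f\|_{\BMO}$; see \cite[Chapter~VI]{Gar} and \cite[Chapter~1]{Pel}.

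\begin{lem}\label{colour}
Let $\cF\subset\cA$ and $\cF_0\subset\cS$ be finite, and let $\epsilon>0$. Then there are positive $h^{(0)},h^{(1)}\in L^\infty$ with sum $1$ and finite-dimensional $\textup{C}^*$-algebras $C^{(0)},C^{(1)}\subset\cS$ such that
\begin{equation}\label{two}
\|[h^{(l)},x]\|<\epsilon\quad\text{and}\quad\dist(h^{(l)}y,C^{(l)})<\epsilon\quad\text{for }x\in\cF,\ y\in\cF_0,\ l=0,1.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\cF_0$ consists of words in bounded functions and in sparse operators over a single $\Lambda$-Carleson family $S$ of open intervals. Constants $C$ will depend only on $\Lambda$. Fix a small $\eta>0$, choose $n\in\N$ with $(n-1)\eta\ge3$, and put $K=2^{n+3}$.

\emph{Step 1: rays.} Let $S^+$ be the set of $Q\in\cD$ meeting some $I\in S$ with $|Q|\le|I|<2|Q|$; it is $C$-Carleson. By averaging, every $J\in\cD$ contains a point $z_J$ with
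\begin{equation}\label{ray}
\sum_{\substack{Q\in S^+,\ z_J\in Q\\|Q|\le2^{-n}|J|}}|Q|\ \le\ \frac1{|J|}\sum_{\substack{Q\in S^+,\ Q\subset J\\|Q|\le2^{-n}|J|}}|Q|^2 .
\end{equation}
We partition $\cD$ into descending chains, called rays. The two halves of the spine are rays. Recursively, each maximal $J\in\cD$ not yet used \emph{starts} the ray $\{Q\in\cD:z_J\in Q\subset J\}$. Thus exactly one child of each dyadic interval starts a ray. For every starting interval $J$ and every $Q$ occurring on the left of \eqref{ray}, mark the first $n$ proper ancestors of $Q$. They lie on the ray of $J$.

The set of marked intervals is $C$-Carleson, independently of $n$. Indeed, fix $Q_0\in\cD$. The ray through $Q_0$ contributes length at most $2|Q_0|$ inside $Q_0$. All other rays with members inside $Q_0$ start there, and by \eqref{ray} they contribute at most
\[
2^{n+1}\sum_{Q\in S^+,\ Q\subset Q_0}|Q|\sum_{J\supset Q,\ |J|\ge2^n|Q|}\frac{|Q|}{|J|}\ \le\ 4\sum_{Q\in S^+,\ Q\subset Q_0}|Q|\ \le\ C|Q_0| .
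\]

\emph{Step 2: the function $\theta$.} Give each marked interval the weight $\eta$, and each dilate $I^*:=(2K+1)I$, $I\in S$, the weight $\eta':=\eta/(2K+1)$. Together they form a $C\eta$-Carleson family $(J,w_J)$. Let $\tau_J$ be $1$ on $J$, zero outside $3J$, and linear in between. For $y>0$ set
\[
\textstyle\theta(x,y)=\sum_Jw_J\big(\tau_J(x)1_{|J|\ge y}-\tau_J(0)1_{|J|\ge1}\big).
\]
For each $x$ and $y$, the $J$ with $x\in3J$ and $y\le|J|<2y$ have total weight at most $C\eta$. So the series converges, and $\theta(\cdot,y)$ is $C\eta/y$-Lipschitz. As $y\downarrow0$ it increases to a function $\theta$, and the Carleson condition gives $\int_Q(\theta-\theta(\cdot,|Q|))\le C\eta|Q|$ for each interval $Q$. Hence
\begin{equation}\label{bmo}
\|\theta\|_{\BMO}\le C\eta\quad\text{and}\quad|\av\theta_Q-\theta(x,|Q|)|\le C\eta\ \text{ for }x\in Q.
\end{equation}

\emph{Step 3: cells.} Let $W\subset\R$ be an interval of length $2$, and let $S_W=\{I\in S:\av\theta_I\in W\}$. For $I\in S_W$, let the \emph{cell} $U_I$ be the component of $\bigcup\{I'\in S_W:|I'|\le|I|\}$ containing $I$. If $|I|\le|I'|$ and $U_I$ meets $U_{I'}$, then $U_I\subset U_{I'}$. We claim that, for small $\eta$,
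\begin{equation}\label{cell}
|U_I|\le K|I| .
\end{equation}
Otherwise $U_I$ contains a dyadic interval of length at least $2^{n+1}|I|$, hence a starting interval $J$ with $|J|\ge2^n|I|$. So $J$ is covered by the family $S_0$ of members of $S_W$ of length at most $2^{-n}|J|$. Let $Q$ be the largest interval on the ray of $J$ which meets some $I'\in S_0$ with $|I'|\ge|Q|$. It exists because $z_J$ is covered. Then $|Q|\le2^{-n}|J|$, and $|I'|<2|Q|$ by maximality. So $Q\in S^+$, and its first $n$ proper ancestors $Q_1\subset\dots\subset Q_n$ are marked. Consequently
\[
\theta(z_J,|Q_1|)-\theta(z_J,|Q_n|)\ge(n-1)\eta\ge3 .
\]
On the other hand, each $Q_j$ is covered by members of $S_0$ which are shorter than $Q_j$ and lie in $3Q_j$. By Vitali's lemma, a disjoint subfamily of these has total length at least $|Q_j|/5$. On one of its members the mean of $\theta$ is therefore within $15\|\theta\|_{\BMO}$ of $\av\theta_{3Q_j}$. By \eqref{bmo}, $\av\theta_{Q_j}$ and $\theta(z_J,|Q_j|)$ are within $C\eta$ of $W$. Thus $3\le2+C\eta$, which fails for small $\eta$. This proves \eqref{cell}.

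Strictly nested chains of cells have length at most some $m_0$ independent of $W$. Indeed, let $U_{I_1}\supsetneq\dots\supsetneq U_{I_m}$. Then $|I_1|>\dots>|I_m|$, and by \eqref{cell} a point $x\in I_m$ lies in every $I_j^*$. So $\theta(x,|I_m^*|)-\theta(x,|I_1^*|)\ge(m-1)\eta'$, while by \eqref{bmo} both terms are within $CK\eta$ of $W$.

\emph{Step 4: a locally finite-dimensional algebra.} Let $W$ run over a partition of $\R$ into intervals of length $2$, and put $\Omega_W=\theta^{-1}(W)$. Cells for different $W$ are regarded as different. The \emph{level} of a cell is the number of cells for the same $W$ which contain it. For $I\in S_W$ and a cell $U$ for $W$, set
\[
\textstyle u_I=1_{\Omega_W}\chi_I,\qquad v_U=1_{\Omega_W}\chi_U,\qquad\text{and let}\quad e_j=\sum_{U\text{ of level }j}v_U\otimes v_U ,
\]
the sum extending over all $W$. For a fixed level the sets $U\cap\Omega_W$ are disjoint. By \eqref{cell} the cells form a Carleson family, so $e_j\in\cS$ by Lemma~\ref{sparse}(i).

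We claim that $A_\eta:=\textup{C}^*(L^\infty,e_1,\dots,e_{m_0})$ is locally finite-dimensional. Let $\cI_j=\cspan L^\infty e_jL^\infty$. If $i\le j$, each $v_{U'}$ of level $i$ is constant on each set $U\cap\Omega_W$ of level $j$, whence $e_jL^\infty e_i\subset L^\infty e_i$. So the $\cI_j$ are C$^*$-algebras, and the sums $\cI_1+\dots+\cI_j$ are ideals of $A_\eta$. The successive quotients are quotients of the $\cI_j$ and of $L^\infty$, so it suffices to treat $\cI_j$. A finite subset of $\cI_j$ is approximately contained in the span of the operators $\sum_Ua_U\,(1_{E_\alpha}v_U)\otimes(1_{E_\beta}v_U)\in\cI_j$, where $a\in\ell^\infty$, $U$ has level $j$, and $E_1,\dots,E_m$ is a suitable measurable partition of $\R$. The vectors $1_{E_\alpha}v_U$ are mutually orthogonal. Discarding those of norm less than $\delta$ changes such an operator by at most $\delta\|a\|$. The span of the resulting operators is a subalgebra of $\cI_j$ isomorphic to a corner of $M_m(\ell^\infty)$. The claim follows.

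Moreover, $A_\eta$ contains $\sum_{I\in S}a_I\,u_I\otimes u_I$ for all $a\in\ell^\infty$. Indeed, by \eqref{cell} the map $I\mapsto U_I$ is at most $\Lambda K$-to-one. So the sum splits into finitely many sums in which the $U_I$ are distinct and of one level $j$. Such a sum equals $fe_jf'$ with $f=\sum a_I\frac{|U_I|}{|I|}1_{I\cap\Omega_W}$ and $f'=\sum1_{I\cap\Omega_W}$.

\emph{Step 5: the two colours.} We now let $\eta\to0$. If $g$ is Lipschitz and $2$-periodic, then $\|[P,g(\theta)]\|\to0$ by \eqref{bmo}, and so $\|[x,g(\theta)]\|\to0$ for all $x\in\cA$. If $g$ also vanishes at the endpoints of all the $W$, then
\[
|g(\theta)\chi_I-g(\av\theta_I)u_I|\le\operatorname{Lip}(g)\,|\theta-\av\theta_I|\,\chi_I\quad\text{for }I\in S.
\]
By \eqref{bessel}, \eqref{bmo} and the John--Nirenberg inequality, $\dist(g(\theta)yg(\theta),A_\eta)\to0$ for every sparse operator $y$ over $S$. By uniform approximation, both conclusions extend to continuous $g$.

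Take $h^{(0)}=\cos^2(\pi\theta/2)$ with the partition $W=[2j-1,2j+1)$, $j\in\Z$, and $h^{(1)}=\sin^2(\pi\theta/2)$ with the partition $W=[2j,2j+2)$. Let $y=y_1\cdots y_m$ be a word in $\cF_0$. Since $\cS\subset\cA$, the element $h^{(l)}y$ is asymptotic to the product of the factors $(h^{(l)})^{1/2m}y_i(h^{(l)})^{1/2m}$. Its distance to the corresponding algebra $A_\eta$ thus tends to zero. Fix a small $\eta$, and choose $C^{(l)}$ inside this algebra.
\end{proof}

We turn to dimension reduction. For a fixed directed set of indices $\lambda$, write $A_\infty$ for the algebra of bounded nets in $A$ modulo null nets, and regard $A$ as a subalgebra. Given subalgebras $C_\lambda\subset A$, write $C_\infty\subset A_\infty$ for the image of $\prod_\lambda C_\lambda$.

A c.p.c.\ order zero map on a finite-dimensional algebra $G$ has the form $\phi=\phi(1)\pi$, where $\pi\colon G\to\textup{C}^*(\phi(G))^{**}$ is a $^*$-homomorphism commuting with $\phi(1)$ \cite{WZ0}. Then $\phi_\epsilon:=(\phi(1)-\epsilon)_+\pi$ is a c.p.c.\ order zero map into $\textup{C}^*(\phi(G))$ within $\epsilon$ of $\phi$. Such maps lift from quotients \cite[Remark~2.4]{KW}.

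Lin's theorem \cite{Lin,FR} says that an almost normal contractive matrix is close to a normal one, uniformly in the matrix size. If the $C_\lambda$ are finite-dimensional, normal elements of $C_\infty$ therefore lift to normal elements. The one-point compactification of $(0,1]^2$ is a disc, which is a retract of the plane. So every $^*$-homomorphism $C_0((0,1]^2)\to C_\infty$ lifts to $\prod_\lambda C_\lambda$; compare the lemma in \cite{BW}.

\begin{lem}\label{lin}
Let $G$ and $C_\lambda\subset A$ be finite-dimensional, let $\phi\colon G\to A_\infty$ be c.p.c.\ order zero, and let $a\in C_\infty$ be a positive contraction commuting with $\phi(G)$ such that $a\phi(G)\subset C_\infty$. For $0<\epsilon<\frac12$ there is a projection $q\in C_\infty$ which commutes with $\phi_\epsilon(G)$ and satisfies $q\phi(G)\subset C_\infty$ and $\|(1-q)a\|\le2\epsilon$.
\end{lem}

\begin{proof}
Write $\phi=t\pi$ with $t=\phi(1)$. We have $f(a)\phi(G)\subset C_\infty$ for $f\in C_0((0,1])$. Taking products, we get $g(a,t)\pi(G)\subset C_\infty$ for $g\in C_0((0,1]^2)$.

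Let $(e_{ij})$ be matrix units for a simple summand of $G$, and lift the $^*$-homomorphism $g\mapsto g(a,t)\pi(e_{11})$ to $\prod_\lambda C_\lambda$. Each component of the lift extends to bounded Borel functions. Evaluating at the indicator of $Z=[\epsilon,1]^2$ gives a projection $r\in C_\infty$. It commutes with all $g(a,t)\pi(e_{11})$, and $r\,g(a,t)\pi(e_{11})$ equals $r$ if $g=1$ on $Z$, and equals $g(a,t)\pi(e_{11})$ if $g=0$ off $Z$. In particular $r\le\pi(e_{11})$, and $r$ commutes with $a$ and $t$. Let $q'$ be the sum of the projections $\sum_j\pi(e_{j1})r\pi(e_{1j})$ over the summands of $G$. Then $q'\in C_\infty$ is a projection commuting with $a$ and $\phi(G)$. Also $q'\phi(G)\subset C_\infty$, and $(1-q')g(a,t)=0$ if $g=0$ off $Z$.

Lift $(1-q')a$ to positive contractions in the $C_\lambda$, and let $q''\in C_\infty$ be given by their spectral projections for $[2\epsilon,1]$. Let $f$ be continuous, $0$ on $[0,\epsilon]$ and $1$ on $[2\epsilon,1]$. Then $q''=q''(1-q')f(a)$. So $q''\perp q'$ and $q''\phi(G)\subset C_\infty$. Since $(1-q')f(a)(t-\epsilon)_+=0$, we also have $q''\phi_\epsilon(G)=0$. Thus $q=q'+q''$ has the required properties.
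\end{proof}

In the next lemma $\cM$ is the part of $A$ which can already be coloured. The case $\cL=\cN=\cM=\cK$ and $\cQ=A$ is the situation of \cite{BW,GT}. The point here is that $\cM$ need not be an ideal. Condition (c) is a relative form of the weak complexity rank one of Jaime and Willett \cite{JW}.

\begin{lem}\label{reduce}
Let $d\ge1$. Let $A\subset B(H)$ be a $\textup{C}^*$-algebra generated by $\textup{C}^*$-subalgebras $\cM$ and $\cQ\ni1$, and let $\cL\subset\cN\subset\cM\cap\cQ$ be $\textup{C}^*$-subalgebras. Suppose the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cL$ is an ideal of $\cQ$, and $\cQ/\cL$ is commutative with spectrum of dimension at most $d$. Both $\cN/\cL$ and the ideal it generates in $\cQ/\cL$ are generated by projections as $\textup{C}^*$-algebras.
\item $\cM=\cspan(\cN+\cL\cM+\cM\cL)$.
\item For all finite $\cF\subset A$, $\cF_0\subset\cM$ and $\epsilon>0$ there are positive $h^{(0)},h^{(1)}\in B(H)$ with sum $1$ and finite-dimensional $\textup{C}^*$-algebras $C^{(0)},C^{(1)}\subset A$ satisfying \eqref{two}.
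\end{enumerate}
Then $\dn A\le d$.
\end{lem}

\begin{proof}
If a net of completely positive maps $A\to A$ converges pointwise to the identity on $\cM\cup\cQ$, it does so on $A$, because both subalgebras lie in the multiplicative domain of the induced unital map $A\to A_\infty$. So it suffices to approximate a finite set $\cF\subset\cM\cup\cQ$ of contractions with $1\in\cF$. Fix a small $\epsilon>0$. The sign $\approx$ will denote an error which is bounded by a function of $\epsilon$ alone and tends to zero with $\epsilon$.

\emph{Step 1: an abelian projection.} Let $(e_\lambda)$ be an approximate unit of $\cL$ which is quasicentral for $\cQ$, and let $p=1-\lim_\lambda e_\lambda\in A^{**}$. Then $p$ commutes with $\cQ$, and $\cQ p\cong\cQ/\cL$. If $x\in A$ and $pxp=0$, then $x\in\cspan(\cL A+A\cL)$ by the Hahn--Banach theorem. Thus
\begin{equation}\label{kill}
pxp=0\quad\Longrightarrow\quad\|(1-e_\lambda)x(1-e_\lambda)\|\longrightarrow0 .
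\end{equation}
By (b),
\begin{equation}\label{corner}
p\cM p=\cN p\quad\text{and}\quad(1-p)\cM p\subset\cspan\cL\cM p .
\end{equation}
Hence $\cspan(\cM+\C1)p\cQ$ is invariant under left multiplication by $\cM$ and $\cQ$, so it equals $\overline{Ap}$. It follows that $pAp=\cQ p$. Therefore $\cE:=\cspan ApA$ is a C$^*$-algebra, namely the compact operators on the Hilbert $\cQ p$-module $\overline{Ap}$, and it is an ideal in $A+\cE$. As $\cQ p$ is commutative, each $w\in\cQ p$ defines a central multiplier $\hat w$ of $\cE$ by $\hat w(xpy)=xwy$.

Let $\cE_0=\cspan\cM p\cM$. This is a C$^*$-algebra, and using an approximate unit of $\cN$ one sees from \eqref{corner} that it contains $\cM p$. It is locally finite-dimensional: for a row $X=(x_1p,\dots,x_mp)$ with $x_i\in\cM$, polar decomposition identifies the closure of $XM_m(\cN p)X^*$ with a hereditary subalgebra of $M_m(\cN p)$. Finally,
\begin{equation}\label{span}
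\cE=\cspan\{\hat wz: w\in\cQ p,\ z\in\cE_0+\C p\}.
\end{equation}

\emph{Step 2: core and shell.} Suppose that $g\ge p$ is a projection with $g-p\in\cE_0$. Consider the convex set of elements $g+u$, with $u$ a positive contraction in $(1-g)\cE_0(1-g)$. By \eqref{span} it contains an approximate unit of $\cE$, hence one which is quasicentral for $A$. So some $g+u$ commutes with $\cF$ up to $\epsilon$, and we may take $u$ to have finite spectrum.

Apply this first to $p$, to obtain an element $k$. From now on let $g$ be the support projection of $k$, and apply it again to $g$, to obtain an element $s$. Thus $p\le k\le g\le s\le 1$; the core is $k$ and the shell is $s-k$. Let $g'\in\cE_0$ be the support projection of $s-p$. Since $\cN p$ has an approximate unit of projections, there is a projection $c\in\cN p$ with $\|g'-\hat cg'\|<1$, that is, $\hat cg'=g'$. Put $p'=p-c=(1-\hat c)g$. Then
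\[
g\cE g=\cQ p'\oplus\hat c\,g\cE g .
\]
The first summand has nuclear dimension at most $d$. By \eqref{span}, the second is generated by a corner of $\cE_0$ and a central image of $\cQ c$, so it is locally finite-dimensional by (a). We give it the colour $1$. This yields finite-dimensional algebras $G^{(l)}$, c.p.c.\ maps $\psi^{(l)}\colon A\to G^{(l)}$ and c.p.c.\ order zero maps $\mu^{(l)}\colon G^{(l)}\to g\cE g$ such that $\mu^{(0)}$ takes values in $\cQ p'$ and
\[
\textstyle\sum_{l=0}^d\mu^{(l)}\psi^{(l)}(x)\approx k^{1/2}xk^{1/2}\approx kx\quad\text{for }x\in\cF .
\]
The shell lies in $g'\cE_0g'$, and $x(1-p)\cE_0\subset\cE_0$ for $x\in\cM\cup\cQ$ by \eqref{corner}. So $(s-k)^{1/2}x(s-k)^{1/2}\in g'\cE_0g'$ for $x\in\cF$. Hence there are a finite-dimensional algebra $G'\subset g'\cE_0g'$ and a c.p.c.\ map $\psi'\colon A\to G'$ with $\psi'(x)\approx(s-k)x$ for $x\in\cF$.

\emph{Step 3: passing to $A_\infty$.} We use the index set of $(e_\lambda)$. After taking its product with $\N$, we may assume that it carries a null net of positive numbers. Let $e\in\cL_\infty$ be the class of $(e_\lambda)$. Then $1-e$ commutes with $\cQ$ and annihilates $\cL$, so $f\otimes wp\mapsto f(1-e)w$ defines a $^*$-homomorphism $C_0((0,1])\otimes\cQ p\to A_\infty$. By \eqref{kill}, the map $f\otimes xp\mapsto xf(1-e)$ respects inner products relative to this homomorphism. It therefore induces a $^*$-homomorphism $C_0((0,1])\otimes\cE\to A_\infty$ on the compact operators \cite[Proposition~4.6.3]{BO}. We write it as $f\otimes z\mapsto\Theta_f(z)$, so that
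\[
\Theta_f(xpy)=x\,f(1-e)\,y\quad\text{for }x,y\in A.
\]
Each $\Theta_f$ is an $A$-bimodule map. Since $f(1-e)\in f(1)1+\cL_\infty$, we have, using \eqref{span},
\begin{equation}\label{inM}
\Theta_f(\cE_0)\subset\cM_\infty,\qquad\text{and}\qquad\Theta_f(\cE)\subset\cM_\infty\ \text{ if }f(1)=0 .
\end{equation}

Choose positive contractions $f_1,f_2,f_3\in C_0((0,1])$ with $f_i(1)=1$, $f_1f_2=f_2$ and $f_2f_3=f_3$, and abbreviate $\Theta_i=\Theta_{f_i}$. Put
\[
r:=1-\Theta_1(k)-\Theta_2(s-k)=(1-\Theta_1(k))(1-\Theta_2(s)).
\]
The two factors commute and lie in $\cM_\infty$. So $r\in\cM_\infty$ is a positive contraction, and $[r,x]\approx0$ for $x\in\cF$. Moreover $r\,\Theta_3(g\cE g)=0$. In particular $r=r(1-\Theta_3(p))$ with $1-\Theta_3(p)\in\cL_\infty$, and hence $rx\in\cM_\infty$ for all $x\in\cF$.

Let $\phi^{(l)}=\Theta_1\mu^{(l)}$. We add the shell to the colour $0$: replace $G^{(0)}$ by $G^{(0)}\oplus G'$ and $\psi^{(0)}$ by $\psi^{(0)}\oplus\psi'$, and extend $\phi^{(0)}$ by $\Theta_2$ on $G'$. This map is still c.p.c.\ order zero, as $p'g'=0$. We now have
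\begin{equation}\label{sum}
\textstyle x\approx\sum_{l=0}^d\phi^{(l)}\psi^{(l)}(x)+rx\quad\text{for }x\in\cF .
\end{equation}
Set $b^{(0)}=1-\Theta_3(p')$ and $b^{(1)}=1-\Theta_3(g)$. These positive contractions lie in $\cM_\infty$, since $p-p'$ and $g-p$ lie in $\cE_0$. For $l=0,1$,
\begin{equation}\label{b}
b^{(l)}r=r,\qquad[b^{(l)},\phi^{(l)}(G^{(l)})]=0,\qquad b^{(l)}\phi^{(l)}(G^{(l)})\subset\cM_\infty .
\end{equation}
Indeed, multiplying $\Theta_1\mu^{(l)}$ by $b^{(l)}$ on either side gives $\Theta_{f_1-f_3}\mu^{(l)}$, and $b^{(0)}$ acts as a unit on $\Theta_2(G')$. Now use \eqref{inM}.

\emph{Step 4: absorbing the remainder.} Apply (c) at each index $\lambda$ to representatives of the elements just constructed, with tolerances tending to zero. We obtain positive $h^{(0)},h^{(1)}\in B(H)_\infty$ with sum $1$ and finite-dimensional algebras $C^{(l)}_\lambda\subset A$ with the following properties: $h^{(l)}$ commutes with $\cF$, $r$, $b^{(l)}$ and $\phi^{(l)}(G^{(l)})$, and $C^{(l)}_\infty$ contains $h^{(l)}b^{(l)}$, $h^{(l)}b^{(l)}\phi^{(l)}(G^{(l)})$ and $h^{(l)}r\cF$.

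Fix $l\in\{0,1\}$ and drop it from the notation. Let $q\in C_\infty$ be the projection given by Lemma~\ref{lin} for $a=hb$. By \eqref{b} we have $hr=ar$, so $\|(1-q)hr\|\le2\epsilon$. Define a completely positive map $\Phi\colon A\to B(H)_\infty$ by
\[
\Phi(x)=\phi\psi(x)+(hr)^{1/2}x(hr)^{1/2}.
\]
By \eqref{sum} for $x=1$, its norm is at most $1$ up to a small error. For $x\in\cF$,
\begin{equation}\label{split}
\phi\psi(x)+hrx\approx\Phi(x)\approx(1-q)\phi_\epsilon\psi(x)+q\Phi(x)q ,
\end{equation}
and $q\Phi(x)q\approx q(\phi\psi(x)+hrx)q\in qC_\infty q$.

Lift $q$ to projections $q_\lambda\in C_\lambda$, and lift the order zero map $(1-q)\phi_\epsilon$ to c.p.c.\ order zero maps $\rho_\lambda\colon G\to(1-q_\lambda)A(1-q_\lambda)$. By lifting $\phi$ and $hr$, lift $\Phi/\max\{1,\|\Phi\|\}$ to c.p.c.\ maps $\Phi_\lambda\colon A\to B(H)$. Let $E_\lambda$ be a c.p.c.\ projection of $B(H)$ onto $q_\lambda C_\lambda q_\lambda$. Consider
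\[
A\longrightarrow G\oplus q_\lambda C_\lambda q_\lambda\longrightarrow A,\qquad x\longmapsto\big(\psi(x),E_\lambda(q_\lambda\Phi_\lambda(x)q_\lambda)\big),\quad(z,y)\longmapsto\rho_\lambda(z)+y .
\]
The first map is c.p.c., and the second is c.p.c.\ order zero. By \eqref{split}, the compositions represent $\phi\psi(x)+hrx$ up to a small error for $x\in\cF$.

Do this for $l=0,1$, and for $l\ge2$ just lift $\phi^{(l)}$. By \eqref{sum}, for large $\lambda$ the resulting $d+1$ colours approximate the identity on $\cF$.
\end{proof}

\begin{thm}
For every $\textup{C}^*$-algebra $B$ with $C(S^1)\subset B\subset L^\infty(S^1)$,
\[
\dn\T_B=\max\{1,\dim\widehat B\}.
\]
In particular, the full Toeplitz algebra $\T(L^\infty)$ has nuclear dimension one.
\end{thm}

\begin{proof}
The algebra $\T_B$ has $B$ as a quotient. It contains a nonunitary isometry, so it is not locally finite-dimensional. This gives the lower bound. For the upper bound we may assume that $d:=\max\{1,\dim\widehat B\}$ is finite.

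Let $\cJ$ be the ideal of $\cA$ generated by the commutators $[P,f]$, $f\in B$, and let $A=\textup{C}^*(B,P)+\cJ$. The ideal $\cJ$ is also generated by the elements $P\bar f(1-P)fP=T_{|f|^2}-T_{\bar f}T_f$ of $P\cA P=\T(L^\infty)$. By polarisation $P\cJ P=\cJ_B$, so $PAP=\T_B$. It thus suffices to show $\dn A\le d$. We first set up the algebras of Lemma~\ref{reduce} for $\cA$, and then cut them down to $A$.

Let $\cM=\textup{C}^*(\cP,\cH,\cR_0)$. By Lemmas~\ref{sparse} and~\ref{haar} we have $L^\infty\subset\cM\subset\cS\subset\cA$, so $\cA=\textup{C}^*(\cM,P)$. Let $\cV$ be the closed right ideal of $\cM$ generated by $\cP+\cR_0$. Let $\cL=\cspan\cV\cV^*$ be the associated hereditary subalgebra of $\cM$, so that $\cV=\cspan\cL\cM$ and $\cR_0\subset\cL$. By Lemma~\ref{haar}(i), $\cR\cV\subset\cV$ and hence $\cR\cL\subset\cL$. So $\cL$ is an ideal in
\[
\cN:=\cH+\cL\quad\text{and}\quad\cQ:=\textup{C}^*(\cH,P)+\cL .
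\]
Both $\cN/\cL$ and $\cQ/\cL$ are generated by projections, and they are commutative because $[P,\cH]\subset\cR_0$.

We claim that
\begin{equation}\label{order}
\cM=\overline{\cN+\cV+\cV^*}.
\end{equation}
Consider a word in letters from $\cP$, $\cH+\cR_0$ and $\cP^*$, and argue by induction on its length. The word lies in the right hand side if it has length one, begins in $\cP$, or ends in $\cP^*$. Otherwise it has consecutive letters $xy$ with $x$ from $\cH+\cR_0$ or $\cP^*$, and $y$ from $\cH+\cR_0$ or $\cP$. By Lemma~\ref{haar}(i) and (ii), $xy$ is a limit of sums of single letters. This shortens the word and proves \eqref{order}.

We now verify the hypotheses of Lemma~\ref{reduce} for $A$ and
\[
\cL'=\cL\cap\cJ,\qquad\cN'=\cN\cap\cJ,\qquad\cM'=\cM\cap\cJ,\qquad\cQ'=\cQ\cap A .
\]
Clearly $\cL'$ is an ideal in $\cQ'$, and $\cQ'/\cL'$ is commutative because $\cQ/\cL$ and $A/\cJ$ are. Let $(e_\lambda)$ be an approximate unit of $\cL$, let $p=1-\lim_\lambda e_\lambda\in\cM^{**}$, and let $\kappa\colon\cM\to\cM/\cM'$ be the quotient map, extended to biduals. Since $\kappa(\cL)$ is hereditary,
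\begin{equation}\label{her}
x\in\cM,\quad\kappa(xp)=\kappa(px)=0\quad\Longrightarrow\quad x\in\cL+\cM' .
\end{equation}

\emph{Condition \textup{(b)}.} Let $x\in\cM'$. By \eqref{order}, $pxp=np$ for some $n\in\cN$. By \eqref{her} we may change $n$ by an element of $\cL$ so that $n\in\cN'$. Then $y=x-n\in\cM'$ satisfies $pyp=0$. As in \eqref{kill}, $(1-e_\lambda)y(1-e_\lambda)\to0$, so $y\in\cspan(\cL\cM'+\cM'\cL)$. Finally, any $w\in\cL\cM'$ has $ww^*\in\cL'$, and hence lies in $\cspan\cL'\cM'$.

\emph{$A$ is generated by $\cM'$ and $\cQ'$.} Let $f\in B$. By Lemma~\ref{haar}(ii), $f=y+n+z^*$ with $y,z\in\cV$ and $n\in\cH$. Then $py=0$ and $yp=(1-p)fp$. As $f$ is central in $\cA$ modulo $\cJ$, the element $\kappa(f)$ commutes with $\kappa(p)$. So $y\in\cL+\cM'$ by \eqref{her}, and likewise $z\in\cL+\cM'$. Thus $f=f'+w$ with $f'\in\cN\cap A\subset\cQ'$ and $w\in\cM'$. Since $P\in\cQ'$, we have $[P,f']\in\cL'$. It follows that $\cM'$ generates $\cJ$ as an ideal of $\cA$, and that $A':=\textup{C}^*(\cM',\cQ')$ contains $B$ and $P$.

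It remains to show $\cJ\subset A'$. Let $(u_\lambda)$ be an approximate unit of $\cM'$, and let $x\in\cM'$. Apply (b) to $xx^*$. Since $P\cL'\subset\cL'$ and $[P,\cN']\subset\cL'$, we get $(1-u_\lambda)Pxx^*P(1-u_\lambda)\to0$. So $Px=\lim_\lambda u_\lambda Px\in\cspan\cM'A'$. This space is therefore invariant under left multiplication by $P$, and it is clearly invariant under $\cM$. Hence $\cA\cM'\subset A'$, and $\cJ=\cspan(\cA\cM')(\cA\cM')^*\subset A'$.

\emph{Condition \textup{(a)}.} The algebras $\cN'/\cL'$ and $(\cQ\cap\cJ)/\cL'$ are isomorphic to ideals of $\cN/\cL$ and $\cQ/\cL$, respectively. So they, and all their ideals, are generated by projections. The second is an ideal of $\cQ'/\cL'$ containing the first, and the quotient by it is $A/\cJ$. The spectrum of $A/\cJ$ is a closed subset of $\widehat B\times\{0,1\}$. Thus the spectrum of $\cQ'/\cL'$ has a closed subset of dimension at most $d$ with totally disconnected complement. By Dowker's sum theorem \cite[Section~3.1]{Eng} it has dimension at most $d$.

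\emph{Condition \textup{(c)}.} Apply Lemma~\ref{colour}, and replace $C^{(l)}$ by its direct summand $C^{(l)}\cap\cJ\subset A$. If $y\in\cM'$, then an element of $C^{(l)}$ within $\epsilon$ of $h^{(l)}y\in\cJ$ is within $\epsilon$ of this summand. So the error at most doubles.

Lemma~\ref{reduce} now gives $\dn A\le d$. For the last assertion of the theorem, note that $\T_{L^\infty}=\T(L^\infty)$ and that the spectrum of $L^\infty$ has dimension zero.
\end{proof}

\begin{cor}
Let $E\subset S^1$ be closed. The Toeplitz operators whose symbols are bounded, measurable, and continuous at each point of $E$ generate a $\textup{C}^*$-algebra of nuclear dimension one.
\end{cor}

\begin{proof}
By Tietze's theorem the symbols form the algebra $B=C(S^1)+\cI$, where $\cI$ is the ideal of $L^\infty$ generated by $C_0(S^1\setminus E)$. By the sum theorem, $\dim\widehat B\le1$. For continuous $g$ and $f\in L^\infty$, both $T_gT_f$ and $T_fT_g$ equal $T_{gf}$ modulo $\cK$. So $\cJ_B$ lies in the ideal of $\T(L^\infty)$ generated by $\cK$ and the $T_g$ with $0\le g\in C_0(S^1\setminus E)$. This ideal lies in $\T(B)$, because $T_gT_{f_1}\cdots T_{f_m}$ equals $T_{g^{1/m}f_1}\cdots T_{g^{1/m}f_m}$ modulo $\cK$. Hence $\T(B)=\T_B$.
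\end{proof}

\begin{ex}
The ideal $\cJ_B$ cannot be omitted from the theorem in general. Let $X$ be the Hilbert cube, embed it into the unit ball of $C(S^1,\R)$ by $t\mapsto\rho_t$, and put $f_t(z)=(2+\rho_t(z))z$. These functions are injective and have pairwise different ranges. Regard them as functions on $\R\cup\{\infty\}$. Choose a dense sequence $(t_j)$ in $X$ and numbers $\delta_j\downarrow0$ such that the sets $\{x:\delta_j/j<|x|<j\delta_j\}$ are disjoint. Let $f(x)=f_{t_j}(x/\delta_j)$ on the $j$th set and $f=0$ elsewhere, and let $B=\textup{C}^*(C(S^1),f)$. Then $\widehat B$ embeds into $S^1\times\C$, so $\dim\widehat B\le3$.

Dilations commute with $P$. Conjugate by the dilations with factors $\delta_j$, along a subsequence with $t_j\to t$, and take $^*$-strong limits. This gives a $^*$-homomorphism $\pi_t\colon\T(B)\to\T(C(S^1))$ which replaces the symbol $f$ by $f_t$, and continuous symbols by their value at $0$. It is onto, since $f_t$ generates $C(S^1)$. The $\pi_t$ are pairwise inequivalent, since the operators $\pi_t(T_f)$ have different essential spectra. They depend continuously on $t$, so together they map the commutator ideal of $\T(B)$ onto a subalgebra of $C(X,\cK)$ on which the point evaluations are irreducible and pairwise inequivalent. By the Stone--Weierstrass theorem for type~I algebras \cite[11.1.6]{Dix}, this subalgebra is all of $C(X,\cK)$. Hence $\dn\T(B)\ge\dim X=\infty$.
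\end{ex}

\end{document}
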